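\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bV}{\overline V}
\newcommand{\bQ}{\overline Q}
\newcommand{\bw}{\overline w}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal triage]{Optimal triage of two Brownian companies:
the switching curve in the McKean--Shepp problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fortunes of two companies move as independent Brownian motions, and a
company is ruined when its fortune reaches zero. A fixed amount of drift can be
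divided between them. McKean and Shepp asked how to divide it so as to maximize
the expected number of companies that survive forever. Always supporting the
poorer company was known not to be optimal, but the form of the optimal strategy
remained open.

We prove that the optimal strategy is bang-bang and is determined by a single
$C^1$ arc joining the two axes. On the bounded side of the arc all the support
goes to the richer company, and on the other side it goes to the poorer one.
This holds whenever the reward for one survivor lies strictly between the rewards
for none and for two, and the bounded region grows with that reward. In the
original model we give explicit bounds for the arc.

For companies with different drifts, volatilities and values, we show that the
strategy switches at no more than three points of the axes, and that each company
is supported on at most two connected regions.
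\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A government with a limited budget has to decide which of two failing companies
to help. A conservation agency faces the same choice with two endangered
populations. Helping the weaker one gives the best chance of keeping both. If both
are close to ruin, however, the attempt to save both may save neither, and it can
be better to concentrate on the stronger one. We call this \emph{triage}, and we
determine the form of the set of states in which it is optimal.

The standard model is due to McKean and Shepp \cite{MS06}. Two fortunes are
independent Brownian motions absorbed at zero, and a unit of drift is divided
between them. McKean and Shepp compared two criteria. For the probability that
both companies survive, they proved that one should always support the poorer
company (\emph{push-bottom}) and computed the value. For the expected number of
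survivors the optimal strategy was left undetermined. This second problem is also
the two-particle case of Aldous' ``Up the River'' problem \cite{Ald02}.

Most later work concerns the first criterion. Grandits \cite{Gra19} treated
restricted transfers, and Grandits and Klein \cite{GK21} proved that push-bottom
stays optimal under correlated noise. Grandits \cite{Gra23} studied the topology of
the two control regions when the volatilities differ. For the expected number of
survivors, Tang and Tsai \cite{TT18} proved that push-bottom is asymptotically
optimal as the number of particles tends to infinity. The result closest to ours is
that of Grandits \cite{Gra20}, who proved that push-bottom is not optimal for two
companies. To our knowledge the form of the optimal strategy had not been
established. In particular, it was not known whether the triage region is bounded
or connected, or whether its boundary is a regular curve.

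We answer these questions by adapting an idea that Hening, Nguyen, Ungureanu and
Wong \cite{HNUW19} used for the harvesting of a single population. Their control is
determined by the sign of a switching function. At a zero of that function the
Hamilton--Jacobi--Bellman (HJB) equation dictates the direction of crossing. Together
with the behavior at the two ends of the state space, this leaves room for exactly
one crossing, and the equation never has to be solved.

In the plane the HJB equation gives only the trace of the Hessian, which does not
determine a direction of crossing. Our starting point is that it does determine one
\emph{on the axes}, where one second derivative is known. Two maximum principles carry
this information into the quadrant. One limits the crossings along the axes, and the
other limits them along every line parallel to the diagonal. The tools behind these
steps are classical. Second differences of a solution of a Bellman equation are
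supersolutions, as in \cite{Eva82}. Our comparison principle is a version of the $L^1$
arguments of Kato \cite{Kat72} and Kruzhkov \cite{Kru70}. The local analysis of the
zero set goes back to Hartman and Wintner \cite{HW53}.

Section \ref{s:model} contains the model and the main result, which is proved in
Appendix \ref{a:proofs}. Section \ref{s:unequal} deals with unequal companies, and
Section \ref{s:MS} gives explicit bounds in the original model. The proofs for these two
sections are in Appendix \ref{a:more}. Section \ref{s:disc} describes what remains open.

\section{Optimal allocation of support}\label{s:model}

Let $(B_1,B_2)$ be a standard planar Brownian motion. An \emph{admissible strategy} is
a process $h$ with values in $[0,1]$ that is progressively measurable for its augmented
filtration. Company 1 receives the share $h$ of the support and company 2 the rest.
The fortunes start from $z=(x,y)$ and follow
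\begin{equation}\label{e:sde}
\begin{aligned}
dX(t)&=\big(b_1+M_1h(t)\big)\,dt+dB_1(t),\\
dY(t)&=\big(b_2+M_2(1-h(t))\big)\,dt+dB_2(t).
\end{aligned}
\end{equation}
Thus $a_i:=b_i+M_i$ is the drift of company $i$ under full support. Unequal
volatilities are covered by rescaling the coordinates.

Let $\tau_1,\tau_2$ be the times at which $X$ and $Y$ first reach $0$. Company $i$
\emph{survives} if $\tau_i=\infty$. The reward $R$ equals $1$ if both survive,
$\alpha_i$ if only company $i$ survives, and $0$ otherwise. With $Q=(0,\infty)^2$, the
value function is
\[
V(z)=\sup_h\E_z R,\qquad z\in\bQ .
\]
The following conditions are in force throughout.

\begin{asp}\label{A:1}
The parameters satisfy:
\begin{itemize}
\item $M_i>0$ and $0<\alpha_i<1$ for $i=1,2$.
\item Some constant $h\in[0,1]$ makes both drifts in \eqref{e:sde} positive.
\end{itemize}
\end{asp}

The second condition implies that $a_1,a_2>0$ and
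$\beta:=1+b_1/M_1+b_2/M_2>0$.

\begin{rmk}
The problem of McKean and Shepp is the case $b_i=0$, $M_i=1$, $\alpha_i=\frac12$, in
which $2R$ is the number of survivors. One may also read $X$ and $Y$ as the logarithms
of two population densities, measured from a quasi-extinction threshold.
\end{rmk}

Theorem \ref{t:hjb} below shows that $V\in C^1(\bQ)$ and that the problem is governed
by the \emph{switching function}
\begin{equation}\label{e:w}
w=M_1V_x-M_2V_y .
\end{equation}
The optimal strategy supports company 1 where $w>0$ and company 2 where $w<0$. After
the first ruin it supports the remaining company. Up to null sets, and for as long as
some company is alive, no other rule is optimal. The task is therefore to find the
sign of $w$.

We call the companies \emph{identical} if $a_i=a$, $b_i=b$, $M_i=M$ and
$\alpha_i=\alpha$ for $i=1,2$. Assumption \ref{A:1} then says that $a>|b|$ and
$0<\alpha<1$. Here is our main result.

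\begin{thm}\label{t:main}
Suppose that the companies are identical. There are a number $x^*\in(0,\infty)$ and an
even function $\gamma\in C^1([-x^*,x^*])$, with $\gamma(g)>|g|$ for $|g|<x^*$ and
$\gamma(\pm x^*)=x^*$, such that the following holds. Let
\[
T=\{(x,y)\in Q:\ |x-y|<x^*,\ x+y<\gamma(x-y)\}.
\]
Then, for $x\neq y$,
\[
(x-y)\,w(x,y)\ \begin{cases}>0&\text{if }(x,y)\in T,\\
<0&\text{if }(x,y)\in Q\setminus\overline T.\end{cases}
\]
Hence the optimal strategy gives all the support to the richer company in $T$, and all
of it to the poorer company outside $\overline T$. Moreover, for fixed $a$ and $b$, the
set $T$ is strictly increasing in $\alpha$.
\end{thm}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\fill[blue!12] (0,0)--(3,0)..controls (2.9,1.6) and (1.6,2.9)..(0,3)--cycle;
\draw[->] (0,0)--(5.8,0) node[right]{$x$};
\draw[->] (0,0)--(0,5.2) node[above]{$y$};
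\draw[dashed] (0,0)--(5,5);
\draw[very thick,blue!70!black] (3,0)..controls (2.9,1.6) and (1.6,2.9)..(0,3);
\node[below] at (3,0) {$x^*$}; \node[left] at (0,3) {$x^*$};
\node at (1.9,0.7) {$w>0$}; \node at (0.8,1.9) {$w<0$};
\node at (4.4,1.9) {$w<0$}; \node at (1.9,4.2) {$w>0$};
\end{tikzpicture}
\caption{Schematic picture of Theorem \ref{t:main}. The triage region $T$ is shaded.
Its boundary arc crosses the diagonal at a right angle.}
\end{center}
\end{figure}

\section{Identical vs unequal companies}\label{s:unequal}

Without symmetry the diagonal plays no special role. The crossings on the axes can
still be counted, and they control the number of regions in the quadrant.

\begin{thm}\label{t:unequal}
Label the companies so that $M_1a_1\alpha_1\geq M_2a_2\alpha_2$.
\begin{enumerate}[(i)]
\item There is $x^*\in(0,\infty)$ such that $w(x,0)>0$ for $0<x<x^*$ and $w(x,0)<0$ for
$x>x^*$.
\item The function $w(0,\cdot)$ has at most two zeros in $[0,\infty)$. If there are two,
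it is negative between them. At all remaining points it is positive.
\item Each of the sets $\{w>0\}$ and $\{w<0\}$ has at most two connected components in
$\bQ$, and every component meets an axis.
\end{enumerate}
\end{thm}

\begin{rmk}
Both counts are attained. For identical companies $w$ has three zeros on the axes,
the origin being one of them, and each of the two sets has two components.
\end{rmk}

\section{The McKean--Shepp case: $a=1$, $b=0$}\label{s:MS}

In this section the companies are identical, with $a=M=1$ and $b=0$. By \cite{MS06}
(see also \cite[Remark 2.4]{GK21}), the largest possible probability that both survive is
\begin{equation}\label{e:V0}
V^0(x,y)=1-e^{-2y}-2ye^{-x-y},\qquad x\geq y .
\end{equation}
Comparison with this formula locates the arc.

\begin{thm}\label{t:bounds}
If $a=1$ and $b=0$, then
\[
x^*\leq\log\frac1{1-\alpha}
\qquad\text{and}\qquad
\max\gamma\leq\frac{3\alpha}{1-\alpha}.
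\]
\end{thm}

For the expected number of survivors, it is therefore optimal to support the poorer
company whenever $|x-y|>\log2$ or $x+y>3$. As $\alpha\to0$ the region $T$ shrinks to the
origin, and the strategy approaches the push-bottom rule that \cite{MS06} found for
$\alpha=0$. We do not claim that the bounds are sharp.

\section{Discussion and future research}\label{s:disc}

Theorem \ref{t:main} reduces the decision to one threshold for each value of the gap
between the fortunes. If the gap is at least $x^*$, the poorer company is supported
however close it is to ruin. If the gap is smaller, the richer company is supported
exactly when the total fortune is below the threshold. In particular, adding the same
amount to both fortunes can end triage but can never start it.

\subsection{The shape of the arc}
We have no closed formula for $\gamma$ or $V$. We also expect the following
monotonicity, but have not proved it.

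\begin{conj}
The function $\gamma$ is decreasing on $[0,x^*]$.
\end{conj}

\subsection{Correlated noise and more companies}
With correlated noise a mixed derivative enters the HJB equation, and Proposition
\ref{p:axes} no longer holds as stated. With three or more companies there are several
switching functions, and we know of no closed equation to replace \eqref{e:weq}. Our
results cover neither case.

\begin{thebibliography}{HNUW19}

\bibitem[Ald02]{Ald02} D. Aldous, \emph{``Up the River'' game story}, unpublished note, 2002.

\bibitem[Eva82]{Eva82} L. C. Evans, \emph{Classical solutions of fully nonlinear, convex,
second-order elliptic equations}, Comm. Pure Appl. Math. \textbf{35} (1982).

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential
equations of second order}, Springer, 2001.

\bibitem[Gra19]{Gra19} P. Grandits, \emph{On the gain of collaboration in a two dimensional
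ruin problem}, Eur. Actuar. J. \textbf{9} (2019).

\bibitem[Gra20]{Gra20} P. Grandits, \emph{A ruin problem for a two-dimensional Brownian motion
with controllable drift in the positive quadrant}, Theory Probab. Appl. \textbf{64} (2020).

\bibitem[Gra23]{Gra23} P. Grandits, \emph{Some global topological properties of a free boundary
problem appearing in a two dimensional controlled ruin problem}, Math. Control Signals
Systems \textbf{35} (2023).

\bibitem[GK21]{GK21} P. Grandits and M. Klein, \emph{Ruin probability in a two-dimensional model
with correlated Brownian motions}, Scand. Actuar. J. (2021); arXiv:2004.13601.

\bibitem[HW53]{HW53} P. Hartman and A. Wintner, \emph{On the local behavior of solutions of
non-parabolic partial differential equations}, Amer. J. Math. \textbf{75} (1953).

\bibitem[HNUW19]{HNUW19} A. Hening, D. H. Nguyen, S. C. Ungureanu and T. K. Wong,
\emph{Asymptotic harvesting of populations in random environments}, J. Math. Biol.
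\textbf{78} (2019); arXiv:1710.01221.

\bibitem[Kat72]{Kat72} T. Kato, \emph{Schr\"odinger operators with singular potentials},
Israel J. Math. \textbf{13} (1972).

\bibitem[Kru70]{Kru70} S. N. Kruzhkov, \emph{First order quasilinear equations in several
independent variables}, Math. USSR-Sb. \textbf{10} (1970).

\bibitem[MS06]{MS06} H. P. McKean and L. A. Shepp, \emph{The advantage of capitalism vs.
socialism depends on the criterion}, J. Math. Sci. (N.Y.) \textbf{139} (2006), 6589--6594.

\bibitem[TT18]{TT18} W. Tang and L.-C. Tsai, \emph{Optimal surviving strategy for drifted
Brownian motions with absorption}, Ann. Probab. \textbf{46} (2018); arXiv:1512.04493.

\bibitem[Vek62]{Vek62} I. N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\bibitem[Ver81]{Ver81} A. Yu. Veretennikov, \emph{On strong solutions and explicit formulas for
solutions of stochastic integral equations}, Math. USSR-Sb. \textbf{39} (1981).

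\end{thebibliography}

\appendix

\section{Proofs}\label{a:proofs}

We first set up the HJB equation and then prove Theorem \ref{t:main}. The letters
$c,C,K$ denote positive constants that may change from line to line, and
$p\in(2,\infty)$ is arbitrary.

Every elliptic operator below is a multiple of the Laplacian plus lower order terms with
bounded measurable coefficients. From \cite{GT} we use the maximum principles and Hopf's
lemma (Chapter 3, Theorems 9.1 and 9.6), the Schauder and $W^{2,p}$ estimates (Theorems
4.6, 4.11, 9.11 and 9.13), and the Harnack inequalities (Theorems 8.20 and 9.22). We need
two further results.
\begin{itemize}
\item An SDE with identity diffusion matrix and bounded Borel drift has a unique strong
solution \cite{Ver81}.
\item (Similarity principle, \cite[Chapter III]{Vek62}; compare \cite{HW53}.) Let
$f\in W^{1,p}_{\rm loc}$ be a complex function on a planar domain with
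$|\bar\partial f|\leq C|f|$. Then locally $f=e^{\sigma}\Phi$, with $\sigma$ continuous and
$\Phi$ holomorphic. In particular, either $f\equiv0$ or its zeros are isolated and of
finite order.
\end{itemize}

Put $\A_1=\partial_x^2+2a_1\partial_x$ and $\A_2=\partial_y^2+2a_2\partial_y$. For a
constant $h\in[0,1]$ the generator of \eqref{e:sde} is
\[
\op_h=\tfrac12(\A_1+\A_2)-M_1(1-h)\partial_x-M_2h\,\partial_y .
\]
The HJB equation $\max_h\op_hV=0$ can thus be written as
\begin{equation}\label{e:HJB}
\A_1V+\A_2V=2\min(M_1V_x,M_2V_y).
\end{equation}

Let $\phi_i(x)=1-e^{-2a_ix}$, the survival probability of company $i$ under full support.
If both companies could be fully supported at once, the expected reward would be
\[
\bV(x,y)=\alpha_1\phi_1(x)+\alpha_2\phi_2(y)+(1-\alpha_1-\alpha_2)\phi_1(x)\phi_2(y).
\]
We have $\A_1\bV=\A_2\bV=0$, $0<\bV_x\leq\phi_1'(x)$ and $0<\bV_y\leq\phi_2'(y)$. We write
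$\bw=M_1\bV_x-M_2\bV_y$.

\begin{thm}\label{t:hjb}
The value function lies in
$C^1(\bQ)\cap C^2(\bQ\setminus\{0\})\cap W^{3,p}_{\rm loc}(Q)$ and satisfies \eqref{e:HJB}
on $\bQ\setminus\{0\}$. It has the following properties.
\begin{itemize}
\item[a)] The function $u=\bV-V$ is nonnegative and vanishes on both axes, so that
$\nabla u(0)=0$. Furthermore,
\begin{align}
u+|\nabla u|+|D^2u|&\leq Ce^{-c|z|}&&\text{for }|z|\geq1,\label{e:far}\\
|D^2u|&\leq C|z|^{-1/2}&&\text{for }0<|z|\leq1.\label{e:near}
\end{align}
\item[b)] Let $v=\mathbf 1_{\{w>0\}}$ and $\op=\op_{v(z)}$. Then $\op V=0$, and
$\op V_x=\op V_y=\op w=0$ a.e.\ in $Q$. The function $w$ is not constant, and
$\{w=0\}$ has Lebesgue measure zero.
\item[c)] An optimal strategy exists. A strategy $h$ is optimal if and only if, almost
surely and for a.e.\ $t$, it equals $v(X(t),Y(t))$ while both companies are alive and
gives all the support to the remaining company while only one is alive.
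\end{itemize}
\end{thm}

\begin{proof}
We construct a solution of \eqref{e:HJB}, call it $V$, and identify it with the value
function in the last step.

\emph{Step 1: existence.} Let $\Omega_n$ be smooth bounded domains increasing to $Q$.
Write the equation as $\frac12\Delta V+\mathcal H(\nabla V)=0$, where $\mathcal H$ is the
maximum of two linear forms. For $t\in[0,1]$, a solution of
$\frac12\Delta f+t\mathcal H(\nabla f)=0$ with $f=t\bV$ on $\partial\Omega_n$ solves a linear
equation with bounded drift. It is therefore bounded in $W^{2,p}(\Omega_n)$, uniformly in
$t$. The Leray--Schauder theorem \cite[Theorem 11.3]{GT} gives a solution $V_n$ for $t=1$,
and it is $C^2$ by the Schauder estimates. Since $\mathcal H$ is Lipschitz, sub- and
supersolutions can be compared on bounded domains.

The function $\bV$ is a supersolution, so $V_n\leq\bV$. Let
$\Psi=\exp(-\eps(x/M_1+y/M_2))$. For small $\eps$ and \emph{every} $h$,
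\[
\op_h\Psi=\Big(\tfrac{\eps^2}2(M_1^{-2}+M_2^{-2})-\eps\beta\Big)\Psi=-c\Psi .
\]
Also $\min(M_1\bV_x,M_2\bV_y)\leq Ce^{-a_1x-a_2y}\leq C\Psi$. Hence, for large $K$,
\[
\max_h\op_h(\bV-K\Psi)=cK\Psi-\min(M_1\bV_x,M_2\bV_y)\geq0,
\]
and so $\bV-V_n\leq K\Psi$. Next, if we take first $\lambda$ and then $K$ large, the
function $\bV-K(1-e^{-\lambda x})$ is a subsolution on $\{0<x<1\}$ and lies below $V_n$ on
the boundary of $\Omega_n\cap\{x<1\}$. The same is true with $y$ in place of $x$. By the
interior estimates, a subsequence of $(V_n)$ converges in $C^2_{\rm loc}(Q)$ to a solution
$V$ with
\begin{equation}\label{e:ubound}
0\leq u=\bV-V\leq C\min(x,y,\Psi).
\end{equation}

\emph{Step 2: regularity.} The function $u$ solves a linear equation with bounded drift
and bounded right side. By \eqref{e:ubound} and the interior estimates on discs of radius
$\frac12\min(x,y,1)$, its gradient is bounded. Hence
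$\Delta u=\Delta\bV+2\mathcal H(\nabla V)$ is bounded.

Extend $u$ to $\R^2$ as an odd function of each variable. The extension is Lipschitz, and
its distributional Laplacian is the odd extension of $\Delta u$. So $u$ is bounded in
$W^{2,p}$, and thus in $C^{1,1/2}$, uniformly over unit discs. Now $\Delta u$ is
$\frac12$-H\"older on $\bQ$. The Schauder estimates up to a flat boundary bound $u$ in
$C^{2,1/2}$ on $\bQ\cap\{|z|\geq\delta\}$ for each $\delta>0$. Interpolating with
\eqref{e:ubound} gives \eqref{e:far}.

Since $u(0)=0$ and $\nabla u(0)=0$, we have $u\leq C|z|^{3/2}$. The same Schauder estimates,
applied to $r^{-3/2}u(rz)$ on $\bQ\cap\{\frac12\leq|z|\leq2\}$, give \eqref{e:near}.
Finally, $\Delta V$ is locally Lipschitz in $Q$, so $V\in W^{3,p}_{\rm loc}(Q)$.

\emph{Step 3: the switching function.} Equation \eqref{e:HJB} gives
\begin{equation}\label{e:LhV}
\op_hV=-(1-h)w^+-hw^- .
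\end{equation}
In particular $\op V=0$ and $\op_0V+w^+=0$. Differentiating the last identity yields
$\op V_x=\op V_y=0$ a.e., and hence $\op w=0$. By \eqref{e:far}, uniformly in the other
variable,
\begin{equation}\label{e:limits}
\begin{aligned}
\lim_{x\to\infty}w(x,y)&=-M_2(1-\alpha_1)\phi_2'(y)<0,\\
\lim_{y\to\infty}w(x,y)&=M_1(1-\alpha_2)\phi_1'(x)>0 .
\end{aligned}
\end{equation}
So $w$ is not constant. As $|\Delta w|\leq C|\nabla w|$, the similarity principle applies to
$w_x-iw_y$, and the zeros of $\nabla w$ in $Q$ are isolated. Since $\nabla w=0$ a.e.\ on
$\{w=0\}$, this set is null.

\emph{Step 4: verification.} Let $h$ be admissible and
$Z(t)=(X(t\wedge\tau_1),Y(t\wedge\tau_2))$. Define $\ell(t)\geq0$ by
\[
\ell=\begin{cases}
(1-h)w^+(Z)+hw^-(Z)&\text{if both companies are alive},\\
(1-h)M_1\alpha_1\phi_1'(X)&\text{if only company 1 is alive},\\
hM_2\alpha_2\phi_2'(Y)&\text{if only company 2 is alive},
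\end{cases}
\]
and $\ell=0$ otherwise. Apply It\^o's formula in $Q$ up to the first ruin and along the
axis afterwards. By \eqref{e:LhV} and the boundedness of $\nabla V$, the process
$V(Z(t))+\int_0^t\ell$ is a martingale.

The bounded supermartingale $\phi_1(X(t\wedge\tau_1))$ converges, so on $\{\tau_1=\infty\}$
the process $X$ has a limit in $[0,\infty]$. Its drift is bounded, while the increments
$B_1(n+1)-B_1(n)$ are almost surely unbounded. The limit is therefore $\infty$. The same
holds for $Y$. Thus $V(Z(t))\to R$ almost surely, and
\[
\E_zR=V(z)-\E_z\int_0^\infty\ell(t)\,dt .
\]
The strategy described in c) is admissible by \cite{Ver81} and has $\ell=0$. So $V$ is the
value function, and $h$ is optimal exactly when $\ell=0$ a.e. By Girsanov's theorem $(X,Y)$
spends no time in the null set $\{w=0\}$. This gives c).
\end{proof}

From now on we write
\[
A_1=\A_1V=-\A_1u,\qquad A_2=\A_2V=-\A_2u .
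\]

\begin{proof}[Sketch of proof of Theorem \ref{t:main}]
Everything rests on the two inequalities
\[
0<A_1<A_2\qquad\text{for }x>y>0 .
\]
Proposition \ref{p:axes} reads off $A_1$ and $A_2$ on the axes from the HJB equation.
Proposition \ref{p:convex} proves the first inequality. Combined with the behavior at the
origin (Proposition \ref{p:origin}), it gives exactly one crossing on the positive $x$-axis
(Proposition \ref{p:axis}). The second inequality is Proposition \ref{p:crossing}. It says
that in the direction $(1,1)$ the function $w$ can cross zero only from above. Proposition
\ref{p:infinity} shows that $w$ is eventually negative on each such line. The crossing
points then form the required arc.
\end{proof}

The next four propositions do not require the companies to be identical.

\begin{prop}\label{p:axes}
On the positive $x$-axis $A_1=0<A_2$. On the positive $y$-axis $A_2=0<A_1$.
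\end{prop}

\begin{proof}
The strategy $h\equiv1$ shows that $f=V-\alpha_1\phi_1(x)\geq0$. This function satisfies
$\op_1f\leq0$, vanishes on the $x$-axis and is positive on the positive $y$-axis. By the
strong minimum principle and Hopf's lemma, $V_y(x,0)>0$ for $x>0$. Since
$V(x,0)=\alpha_1\phi_1(x)$, we also have $V_x>0$ and $A_1=0$ there. Equation \eqref{e:HJB}
now gives $A_2>0$. The other axis is treated in the same way.
\end{proof}

\begin{prop}\label{p:convex}
We have $A_1,A_2>0$ in $Q$. Moreover, $w(x,0)$ is a strictly concave function of
$\phi_1(x)$, and $w(0,y)$ is a strictly convex function of $\phi_2(y)$.
\end{prop}

\begin{proof}
It suffices to prove the statements about $A_1$ and $w(x,0)$. For $x>\eps$ let
\begin{multline*}
f_\eps(x,y)=\eps^{-2}\Big[e^{a_1\eps}\big(V(x+\eps,y)-V(x,y)\big)\\
+e^{-a_1\eps}\big(V(x-\eps,y)-V(x,y)\big)\Big].
\end{multline*}
Every translate of $V$ is a supersolution for each $\op_h$, and hence for $\op$. As
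$\op V=0$, we get $\op f_\eps\leq0$. Also $f_\eps\to A_1$ locally uniformly in $Q$.
Comparison with smooth barriers and the weak Harnack inequality both pass to such limits.
Therefore $A_1$ obeys the weak and strong minimum principles and Hopf's lemma for $\op$.

By Proposition \ref{p:axes}, $A_1\geq0$ on $\partial Q\setminus\{0\}$, and $A_1\to0$ at
infinity by \eqref{e:far}. To handle the corner we use, in polar coordinates,
\[
\psi=r^{-1}\cos\big(\tfrac32(\theta-\tfrac\pi4)\big)\geq c/r .
\]
We have $\Delta\psi=-\frac54\psi/r^2$ and $|\nabla\psi|\leq C\psi/r$. So there is $r_0>0$
such that $\op\psi\leq0$ for $r\leq r_0$. For $\delta>0$, \eqref{e:near} shows that
$A_1+\delta\psi\to+\infty$ at the origin. Applying the minimum principle to this function
and letting $\delta\to0$, we find
\[
A_1\geq\min\Big(0,\min_{|z|=r_0}A_1\Big)\qquad\text{on }Q\cap\{|z|\leq r_0\}.
\]
If $\inf A_1$ were negative, it would thus be attained at a point of $Q$, and $A_1$ would be
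a negative constant. This is impossible, so $A_1\geq0$. Since $A_1$ is positive on the
positive $y$-axis, it is positive in $Q$.

Let $J\subset(0,\infty)$ be a compact interval. Hopf's barrier gives $A_1(x,y)\geq cy$ for
$x\in J$ and small $y$. Hence the functions $k^y(x)=(V(x,y)-V(x,0))/y$ satisfy
$\A_1k^y\geq c$ on $J$. In the variable $\xi=\phi_1(x)$ we have
$\A_1=\phi_1'(x)^2\partial_\xi^2$. So the $k^y$ are uniformly strongly convex in $\xi$ on
$\phi_1(J)$, and their limit $V_y(\cdot,0)$ is strictly convex in $\xi$. It remains to note
that
\[
w(x,0)=2M_1a_1\alpha_1(1-\xi)-M_2V_y(x,0).\qedhere
\]
\end{proof}

\begin{prop}\label{p:origin}
There are $c,\delta>0$ such that $u\geq c\,xy\log(\delta/|z|)$ on $Q\cap\{|z|<\delta\}$.
\end{prop}

\begin{proof}
By \eqref{e:HJB} and $\nabla u(0)=0$, the Laplacian $\Delta u$ tends to
$-4\min_iM_ia_i\alpha_i<0$ at the origin. Choose $c$ and $\delta$ so that $\Delta u\leq-2c$
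on the quarter disc of radius $\delta$. The function $f=xy\log(\delta/|z|)$ vanishes on the
boundary of this quarter disc, and $\Delta f=-4xy/|z|^2\geq-2$. Thus $u-cf$ is superharmonic
with nonnegative boundary values.
\end{proof}

\begin{prop}\label{p:axis}
If $M_1a_1\alpha_1\geq M_2a_2\alpha_2$, there is $x^*\in(0,\infty)$ such that $w(x,0)>0$ for
$0<x<x^*$ and $w(x,0)<0$ for $x>x^*$.
\end{prop}

\begin{proof}
The hypothesis says that $\bw(0,0)\geq0$. By Proposition \ref{p:origin}, for small $x>0$,
\[
w(x,0)=\bw(x,0)+M_2u_y(x,0)\geq-Cx+cx\log(\delta/x)>0 .
\]
For large $x$ we have $w(x,0)<0$ by \eqref{e:limits}. The strict concavity in Proposition
\ref{p:convex} leaves exactly one zero in between.
\end{proof}

For the rest of this appendix the companies are identical, so that $V(x,y)=V(y,x)$ and
$M=a-b$. As in \cite{GK21} we pass to the sum and the gap,
\[
s=x+y,\qquad g=x-y,\qquad W=\{x>y>0\}=\{0<g<s\}.
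\]
We write $f[s,g]$ for the value of a function $f$ at the point with these coordinates.
The HJB equation becomes
\begin{equation}\label{e:HJBsg}
V_{ss}+V_{gg}+(a+b)V_s+M|V_g|=0 .
\end{equation}
The function $w=2MV_g$ is odd in $g$ and satisfies
\begin{equation}\label{e:weq}
w_{ss}+w_{gg}+(a+b)w_s+M\big(|w|\big)_g=0 .
\end{equation}
A direct computation gives
\begin{equation}\label{e:bw}
\bw=-2aM(1-\alpha)\,e^{-as}\big(e^{ag}-e^{-ag}\big).
\end{equation}

\begin{prop}\label{p:comparison}
Let $q\in L^\infty(W)$, and let
$f\in W^{1,2}_{\rm loc}(W)\cap C(\overline W\setminus\{0\})$ be a weak solution of
\begin{equation}\label{e:lin}
f_{ss}+f_{gg}+(a+b)f_s+(qf)_g=0 .
\end{equation}
Suppose that $f\leq0$ on $\partial W\setminus\{0\}$, and that
$I(s)=\int_0^sf^+[s,g]\,dg$ tends to $0$ both as $s\to0$ and as $s\to\infty$. Then either
$f\equiv0$ or $f<0$ in $W$.
\end{prop}

\begin{proof}
Let $0\leq\chi\in C_c^\infty(0,\infty)$. Put $\eta(t)=\min(1,(t-\eps)^+/\eps)$ and
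$N(t)=\int_0^t\eta$. Because $f$ is continuous and nonpositive on the boundary,
$\chi(s)\eta(f)$ has compact support in $W$. Using it as a test function and integrating by
parts in $s$, we get
\[
\int_W\big(\chi''-(a+b)\chi'\big)N(f)
=\int_W\chi\,\eta'(f)\big(f_s^2+f_g^2+qff_g\big).
\]
Now $f_g^2+qff_g\geq-q^2f^2/4$ and $\eta'(f)f^2\leq4\eps$, so the right side is at least
$-C\eps$. Letting $\eps\to0$ gives $I''+(a+b)I'\geq0$ in the sense of distributions. The
continuous function $I$ is thus a convex function of $1-e^{-(a+b)s}\in(0,1)$. It is
nonnegative and tends to $0$ at both ends, so $I\equiv0$ and $f\leq0$. The alternative
follows from the Harnack inequality \cite[Theorem 8.20]{GT} applied to $-f$.
\end{proof}

\begin{rmk}\label{r:diff}
Positive multiples of solutions of \eqref{e:weq} are solutions. The difference
$f=w_1-w_2$ of two solutions satisfies \eqref{e:lin} with $q=M(|w_1|-|w_2|)/f$, where we set
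$q=0$ on $\{f=0\}$. Clearly $|q|\leq M$.
\end{rmk}

\begin{prop}\label{p:crossing}
We have $w_s+aw<0$ in $W$ and on the positive $x$-axis. Hence, for each $g>0$, the function
$F=e^{as}w$ is strictly decreasing in $s\in[g,\infty)$.
\end{prop}

\begin{proof}
Let $\zeta=w_s+aw$. Since $2w_s=w_x+w_y=M(V_{xx}-V_{yy})$, we have
\[
\zeta=\tfrac M2(A_1-A_2).
\]
Thus $\zeta<0$ on the positive $x$-axis by Proposition \ref{p:axes}, and $\zeta=0$ on the
diagonal by symmetry. Apply $\partial_s+a$ to \eqref{e:weq} and use
$(\partial_s+a)|w|=\sgn(w)\zeta$ a.e. This shows that $\zeta\in W^{1,p}_{\rm loc}$ is a weak
solution of \eqref{e:lin} with $q=M\sgn w$. By \eqref{e:near} and \eqref{e:far}, the integral
$\int_0^s|\zeta|\,dg$ is $O(s^{1/2})$ as $s\to0$ and $O(se^{-cs})$ as $s\to\infty$.
Proposition \ref{p:comparison} applies, and $\zeta\not\equiv0$.
\end{proof}

\begin{prop}\label{p:infinity}
There is $\kappa>0$ such that, as $s\to\infty$,
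\[
F[s,g]\to-\kappa\big(e^{ag}-e^{-bg}\big)\quad\text{for all }g\geq0,
\qquad F_g[s,0]\to-\kappa(a+b).
\]
\end{prop}

\begin{proof}
We first bound $F$ from below. The function $w_0=-e^{-as}(e^{ag}-e^{-bg})$ is negative in
$W$ and solves \eqref{e:weq} there. On the $x$-axis it equals $-(1-e^{-(a+b)x})$. Since
$w(x,0)$ is bounded, and nonnegative for $x\leq x^*$, we have $Kw_0\leq w$ on $\partial W$
for large $K$. The ratio $(1-e^{-2ag})/(1-e^{-(a+b)g})$ is bounded, so by \eqref{e:bw} we may
also assume that $Kw_0\leq\bw$ in $W$. Then $(Kw_0-w)^+\leq|\bw-w|$, which is bounded and
decays exponentially by \eqref{e:far}. Proposition \ref{p:comparison} and Remark
\ref{r:diff} give $Kw_0\leq w$. Together with Proposition \ref{p:crossing},
\[
-K\big(e^{ag}-e^{-bg}\big)\leq F[s,g]\leq e^{ag}w(g,0),\qquad 0\leq g\leq s .
\]

By monotonicity $F[s,g]$ has a limit $F_\infty(g)$ as $s\to\infty$, and $F_\infty$ is odd.
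In $Q$ we have
\[
F_{ss}+F_{gg}-MF_s+M\sgn(F)F_g-abF=0 .
\]
The interior $W^{2,p}$ estimates show that the translates $F[\,\cdot+t,\cdot\,]$ converge to
$F_\infty$ in $C^1_{\rm loc}(\R^2)$ as $t\to\infty$. Therefore
\[
\big(F_\infty'+M|F_\infty|\big)'=abF_\infty,\qquad F_\infty(0)=0 .
\]
This is a Lipschitz first order system for the pair $(F_\infty,F_\infty'+M|F_\infty|)$, so
$F_\infty$ is determined by $F_\infty'(0)$.

If $F_\infty'(0)\geq0$, the solution on $[0,\infty)$ is a nonnegative multiple of
$e^{bg}-e^{-ag}\geq0$. This is impossible, because $F_\infty(g)\leq e^{ag}w(g,0)<0$ for
$g>x^*$. So $F_\infty'(0)<0$, and the solution on $[0,\infty)$ is a negative multiple of
$e^{ag}-e^{-bg}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $x^*$ from Proposition \ref{p:axis}. By symmetry it is enough to work in $W$.

\emph{i) The crossings.} If $g\geq x^*$, then $F[g,g]\leq0$, and Proposition
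\ref{p:crossing} gives $w[s,g]<0$ for all $s>g$. If $0<g<x^*$, then $F[\cdot,g]$ starts
positive, decreases strictly and has a negative limit by Proposition \ref{p:infinity}. It
has a unique zero $\gamma(g)\in(g,\infty)$, and $w$ is positive before this zero and negative
after it. At the zero $w_s<0$. By the implicit function theorem $\gamma\in C^1(0,x^*)$, with
\begin{equation}\label{e:slope}
\gamma'(g)=-\frac{w_g}{w_s}[\gamma(g),g].
\end{equation}

\emph{ii) The end on the axis.} Since $w[s,x^*]<0$ for every $s>x^*$, continuity gives
$\gamma(g)\to x^*$ as $g\uparrow x^*$. Near the point $(x,y)=(x^*,0)$ the function $w$ is
$C^1$ up to the axis, and $w_s<0$ at that point by Proposition \ref{p:crossing}. So
\eqref{e:slope} has a finite limit.

\emph{iii) The end on the diagonal.} Suppose that $w_g[s,0]\leq0$ for all $s>0$. Then
\eqref{e:HJBsg} gives $V_{ss}[s,0]\geq-C$, and hence $u_{ss}[s,0]\leq C$. Since $u$ and
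$\nabla u$ vanish at the origin, $u[s,0]\leq Cs^2$. This contradicts Proposition
\ref{p:origin}. So $w_g[s,0]$ is positive somewhere. It is negative for large $s$ by
Proposition \ref{p:infinity}, and therefore vanishes at some $s^*\in(0,\infty)$.

As $w=0$ on the diagonal, $\nabla w[s^*,0]=0$. Put $\omega=(s-s^*)+ig$. By the similarity
principle,
\begin{equation}\label{e:local}
w_s-iw_g=\lambda\,\omega^{k-1}+o(|\omega|^{k-1})
\end{equation}
for some integer $k\geq2$ and some complex $\lambda\neq0$. The number $\lambda$ is purely
imaginary, because $w_s=0$ on the diagonal. Integration along rays gives
$w=\mu\operatorname{Im}\omega^k+o(|\omega|^k)$ with $\mu$ real and nonzero. For each
$t\in\R$ it follows that
\[
\lim_{g\downarrow0}g^{-k}\,w[s^*+tg,g]=\mu\operatorname{Im}(t+i)^k .
\]
This polynomial in $t$ changes sign at each of its $k-1$ roots $\cot(j\pi/k)$, $0<j<k$. By
i), $w[\cdot,g]$ changes sign only once. Hence $k=2$, the limit is $2\mu t$, and
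$\gamma(g)=s^*+o(g)$.

At the point $[\gamma(g),g]$, \eqref{e:local} now gives $w_s=2\mu g+o(g)$ and $w_g=o(g)$. By
\eqref{e:slope}, $\gamma'(g)\to0$ as $g\downarrow0$. So $\gamma$ extends to an even $C^1$
function on $[-x^*,x^*]$ with $\gamma(0)=s^*>0$.

\emph{iv) Dependence on $\alpha$.} Let $\alpha<\alpha'$, and mark the parameter by a
superscript. The normalized reward $R/\alpha$ equals $1/\alpha$ for two survivors and $1$ for
one. Hence $V^\alpha/\alpha\geq V^{\alpha'}/\alpha'$, with equality on the axes. On the
$x$-axis the two sides have the same $x$-derivative, and the $y$-derivative of the left side
is at least that of the right side. Thus
\[
f=w^\alpha/\alpha-w^{\alpha'}/\alpha'\leq0\qquad\text{on }\partial W .
\]
By \eqref{e:bw} we have $\bw^\alpha/\alpha\leq\bw^{\alpha'}/\alpha'$ in $W$, so $f^+$ is
bounded and decays exponentially. Also $f\not\equiv0$ by \eqref{e:limits}. Proposition
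\ref{p:comparison} and Remark \ref{r:diff} give $f<0$ in $W$. So $w^{\alpha'}>0$ at every
point of $W$ where $w^\alpha\geq0$. Since both functions $\gamma$ are continuous at $0$, we
conclude that $T^\alpha\subsetneq T^{\alpha'}$.
\end{proof}

\section{Unequal companies and explicit bounds: proofs}\label{a:more}

\begin{proof}[Proof of Theorem \ref{t:unequal}]
Part (i) is Proposition \ref{p:axis}. The function $w(0,y)$ is strictly convex in
$\phi_2(y)$ by Proposition \ref{p:convex}. It is nonnegative at $y=0$, and positive for large
$y$ by \eqref{e:limits}. This proves (ii).

By (i) and (ii), each of $\{w>0\}\cap\partial Q$ and $\{w<0\}\cap\partial Q$ has at most two
components. For (iii) it therefore suffices to show that every component $\Omega$ of
$\{w>0\}$ in $\bQ$ meets $\partial Q$. The argument for $\{w<0\}$ is the same.

Suppose that $\Omega\subset Q$, so that $w=0$ on $\partial\Omega$. Assume that there are
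points $z_n=(x_n,y_n)\in\Omega$ with $|z_n|\to\infty$ and $w(z_n)\geq\eps>0$. By
\eqref{e:limits}, $(x_n)$ is bounded, and for large $n$ we have $w>0$ on the whole segment
from $(0,y_n)$ to $z_n$. This contradicts $\Omega\subset Q$. So no such points exist, and $w$
attains a positive maximum over $\Omega$ at an interior point. Since $\op w=0$, the strong
maximum principle makes $w$ constant on $\Omega$, which contradicts $w=0$ on $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounds}]
\emph{The bound on $x^*$.} On $\overline W$ define
\[
G=1-e^{-2x-2y}-e^{-x-y}+e^{-x-3y},\qquad
\underline V=(1-\alpha)V^0+\alpha G .
\]
Here $\op_0=\frac12\Delta+\partial_y$. In $W$ we have $\op_0V^0=0$ and
\[
\op_0G=2e^{-x-3y}-2e^{-2x-2y}\geq0 .
\]
Thus $f=V-\underline V$ satisfies $\op_0f\leq0$. It vanishes on the $x$-axis, and it tends to
$0$ at infinity by \eqref{e:far}. If $f$ took a negative value, its minimum would be attained
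on the diagonal. There $V_x=V_y$ and $V^0_x=V^0_y$, so the inward derivative is
$f_x-f_y=-2\alpha e^{-x-3y}<0$. This is impossible at a minimum. Hence $f\geq0$, and
\begin{equation}\label{e:Vy}
V_y(x,0)\geq\underline V_y(x,0)=2(1-\alpha)-2e^{-x}+2\alpha e^{-2x}.
\end{equation}
Since $V_x(x,0)=2\alpha e^{-2x}$, we get $w(x,0)\leq2\big(e^{-x}-(1-\alpha)\big)$. Taking
$x=x^*$ proves the first bound.

\emph{The bound on $\gamma$.} We estimate $P=e^sV_s$ from both sides. The function
\[
H=V_s+V-1+e^{-s}
\]
satisfies $\op H=0$, by Theorem \ref{t:hjb} and because $\op_he^{-s}=0$ for every $h$. On the
$x$-axis,
\[
H=\tfrac12V_y-(1-\alpha)+e^{-x}\geq0
\]
by \eqref{e:Vy}, and the $y$-axis is symmetric. Since
$\bV_s+\bV-1=-(1-2\alpha)e^{-2s}$, estimate \eqref{e:far} shows that $H\to0$ at infinity.
Therefore $H\geq0$ in $Q$. The definition of the reward gives
$V\leq\alpha+(1-\alpha)V^0$, and by \eqref{e:V0} we have $e^s(1-V^0)=e^g+2y\geq1+s$ on
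$\overline W$. Consequently
\begin{equation}\label{e:Plow}
P\geq e^s(1-V)-1\geq(1-\alpha)s-\alpha\qquad\text{on }\overline W .
\end{equation}

At a zero of $w$, equation \eqref{e:HJBsg} gives $P_s=-e^sV_{gg}$. On the part of the
diagonal with $s<\gamma(0)$ we have $V_{gg}\geq0$ by Theorem \ref{t:main}. So $P$ is
nonincreasing there, starting from the value $2\alpha$ at the origin. On the arc,
\eqref{e:slope} gives $V_{gg}=-\gamma'V_{sg}$, and Proposition \ref{p:crossing} gives
$V_{sg}<0$. Hence
\[
\frac{d}{dg}P[\gamma(g),g]=e^{\gamma(g)}\big(1+\gamma'(g)^2\big)V_{sg}[\gamma(g),g]<0,
\qquad 0<g<x^* .
\]
Thus $P\leq2\alpha$ along the whole arc. Together with \eqref{e:Plow} this gives
$(1-\alpha)\gamma\leq3\alpha$.
\end{proof}

\end{document}
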